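\documentclass{amsart}
\usepackage{amssymb,a4wide,enumitem}
\setlist[enumerate]{label=\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\sI}{\mathsf I}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sh}{\mathsf h}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
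\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bp}{{\boldsymbol\pi}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\mq}{(-q^{1/2})}

\begin{document}
\title{Counting Higgs bundles twisted by an arbitrary divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Donaldson--Thomas invariants of $D$-twisted Higgs bundles on a curve of genus $g$ over a finite field, for every divisor $D$ and every rank and degree. Earlier formulas required, up to Serre duality, that $\deg D>2g-2$ or that $D$ be canonical. In the remaining range the answer involves, besides the zeta function, the standard and Rankin--Selberg $L$-functions of the irreducible local systems on the curve. The invariants never depend on the degree of the bundle. In rank $r$, the formula known for $\deg D>2g-2$ remains true for a general divisor of degree at least $2g-2-(g-1)/r$.
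\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{}
Fix a smooth, projective, geometrically connected curve $X$ of genus $g$ over $\F_q$, a canonical divisor $K$, and a divisor $D$ of degree $\ell$. A \emph{$D$-twisted Higgs bundle} is a vector bundle $E$ with a map $\theta:E\to E(D)$. We call a coherent sheaf \emph{positive}, and write $E\ge0$, if its Harder--Narasimhan slopes are nonnegative. Following Mozgovoy and Schiffmann \cite{MS}, we sum over positive vector bundles and put
\begin{equation}\label{eq:I}
\sI_D^{\ge0}=\sum_{E\ge0}\mq^{-\ell(\rk E)^2}\frac{|\Hom(E,E(D))|}{|\Aut E|}w^{\rk E}z^{\deg E},
\qquad
\sum_{r,d}\Om_D^{\ge0}(r,d)w^rz^d=(q-1)\Log\sI_D^{\ge0}.
\end{equation}
The number $\Om_D^{\ge0}(r,d+Nr)$ is constant for $N\gg0$ (Corollary~\ref{cor:period}). This constant is the \emph{Donaldson--Thomas invariant} $\Om_D(r,d)$. For $\ell\ge2g-2$ it agrees with the invariant defined through the stacks of semistable Higgs bundles \cite[Lemma~3.1]{MS}. If moreover $\gcd(r,d)=1$, the moduli space of stable Higgs bundles has $\mq^{\ell r^2}\Om_D(r,d)$ rational points.

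Schiffmann \cite{Sch} found these numbers for $D=K$ and coprime $r,d$. The main theorem of \cite{MS} gives $\Om_D(r,d)$ for all $r,d$ when $\ell>2g-2$ or $D=K$. Mellit \cite{Mel}, for $D=K$, and Mozgovoy and O'Gorman \cite{MO}, for $\ell>2g-2$, reduced that formula to the one conjectured in \cite{HRV,Moz} and deduced that it does not depend on $d$. Geometric forms of this independence were proved in \cite{GWZ,MaS} and, for the BPS cohomology of any complex local curve, in \cite{KK}. The relation with the Arthur--Selberg trace formula is developed in \cite{Cha,CL}. Yu \cite{Yu} evaluated the spectral side of the trace formula for the unit Hecke operator, which corresponds here to $D=0$.

Serre duality gives $\Om_D=\Om_{K-D}$. The divisors not covered by these works are therefore those with $0\le\ell\le2g-2$ that are not equivalent to $0$ or $K$. For them there can be no formula in terms of $\ell$ and the zeta function alone, because
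\[
\Om_D(1,d)=\mq^{-\ell}q^{h^0(D)}|\Pic^0(X)|.
\]
The purpose of this paper is to give one formula valid for every $D$.

\subsection{}
We need some notation. Identify the coefficient field of \'etale cohomology with $\C$. For a lisse Weil sheaf $\sigma$ on $X$ let $L(\sigma,t)=\prod_v\det(1-t^{\deg v}\mathrm{Fr}_v|\sigma)^{-1}$. The trivial sheaf gives the zeta function $Z_X(t)$. For $x\in\C^*$ let $x\sigma$ be the twist that multiplies $\mathrm{Fr}_v$ by $x^{\deg v}$.

Let $\Pi$ be the set of pairs $\pi=(\sigma,m)$, where $m\ge1$ and $\sigma$ is irreducible with Frobenius eigenvalues of absolute value one. Put $\rk\pi=m\rk\sigma$. The unit circle acts on $\Pi$ by twisting, and the stabilizer of $\pi$ has order $e=e(\pi)$ dividing $\rk\sigma$. Thus $\Pi$ is a union of circles, finitely many in each rank. We give each circle its invariant measure $d\pi$ of mass one. For $D=\sum D_vv$ and $\pi'=(\sigma',m')$ set
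\begin{gather*}
L(\pi,t)=\prod_{j=1}^mL(\sigma,q^{(m+1)/2-j}t),\qquad
\omega_\pi(D)=\prod_v\det(\mathrm{Fr}_v|\sigma)^{mD_v},\\
\Lambda(\pi,\pi';z)=\prod_{j=1}^{\min(m,m')}z^{(1-g)\rk\sigma\rk\sigma'}L(\sigma\otimes\sigma'^\vee,q^{-|m-m'|/2-j}z).
\end{gather*}
Let $\Lambda^*(\pi)$ be the value of $(1-z^{e(\pi)})\Lambda(\pi,\pi;z)$ at $z=1$. For $\bp=(\pi_1,\dots,\pi_N)$ put
\[
\Delta(\bp;z)=\frac{\prod_{i,j}\Lambda(\pi_i,\pi_j;z)}{\prod_i\Lambda^*(\pi_i)\prod_{i\ne j}\Lambda(\pi_i,\pi_j;1)}.
\]
For a partition $\la$ with at most $k$ parts, with arm and leg lengths $a(s)$ and $l(s)$, put
\begin{gather*}
Z_\la(z)=\prod_{s\in\la}\varphi_{l(s)}(z^{a(s)+1}),\qquad
\varphi_l(x)=\mq^{(2g-2-\ell)(2l+1)}x^{-\ell}Z_X(q^{-l-1}x),\\
Y_\la(\pi)=\frac{L(\pi,q^{-k-1/2}t)}{(-t)^{\ell\rk\pi}\,\omega_\pi(D)}
\prod_{i=1}^k\frac{L(\pi,q^{1/2-i}z^{-\la_i}t)}{L(\pi,q^{-1/2-i}z^{-\la_i}t)}.
\end{gather*}
The last expression does not depend on $k$. Finally, for $0<|z|<1$ define the power series in $w$
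\begin{equation}\label{eq:Z}
\cZ_D=\sum_\la Z_\la(z)w^{|\la|}\sum_{N\ge0}\frac1{N!}\int_{\Pi^N}\Delta(\bp;z)\prod_{i=1}^NY_\la(\pi_i)\,w^{\rk\pi_i}d\pi_i .
\end{equation}
In each integral $t$ is any sufficiently small positive number. Since $\Delta$ is invariant under a simultaneous twist, only the constant term in $t$ of $\prod_iY_\la(\pi_i)$ contributes.

\begin{theorem}\label{thm:main}
Let $D$ be any divisor on $X$, and define $X_r(z)$ by
\[
\sum_{r\ge1}X_r(z)w^r=(q-1)\Log\cZ_D.
\]
\begin{enumerate}
\item The function $(1-z)X_r(z)$ extends holomorphically across the unit circle.
\item For all $r\ge1$ and $d\in\mathbb Z$ we have
\[
\Om_D(r,d)=\big[(1-z)X_r(z)\big]_{z=1}.
\]
In particular, $\Om_D(r,d)$ is independent of $d$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:range}
Suppose that $H^0(X,i(K-D))=0$ for $1\le i\le r$, and put $p=\ell-(2g-2)$. Then $\Om_D(r,d)$ is the value at $z=1$ of the coefficient of $w^r$ in
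\[
(q-1)(1-z)\Log\sum_\la w^{|\la|}\prod_{s\in\la}\mq^{\ell(2l(s)+1)}z^{p(a(s)+1)}Z_X(q^{-l(s)-1}z^{a(s)+1}).
\]
Equivalently, the formula for $\Om_D(r,d)$ in \cite[Theorem~1.1]{MO} holds, whatever the sign of $p$. The hypothesis is satisfied on a nonempty open subset of $\Pic^\ell$ as soon as $\ell\ge2g-2-(g-1)/r$.
\end{corollary}

\begin{remark}
A geometrically irreducible $\sigma$ of rank $r\ge2$, taken up to twist, contributes to $\Om_D(r,d)$ the coefficient of $t^{\ell r}$ in $(q-1)\mq^{-\ell r}\omega_{(\sigma,1)}(D)^{-1}L(\sigma,t)$. This is a polynomial of degree $(2g-2)r$, which explains why the range $0\le\ell\le2g-2$ is special.
\end{remark}

\begin{remark}
For $\ell\ge2g-2$ the theorem counts semistable Higgs bundles, now including all divisors of degree $2g-2$. For smaller $\ell$ the DT invariants are no longer given by the volumes of the semistable stacks, and we determine those volumes only in rank two (Proposition~\ref{prop:ss}). That computation shows that the theorem would be false for every $\ell<2g-2$ if $\Om_D$ were defined through them.
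\end{remark}

The proof has four steps. In Section~\ref{sec:trunc} we show that positivity of $E$ may be replaced by other truncations. In Section~\ref{sec:jordan} we extend the Jordan stratification of \cite{Sch,MS} to Higgs fields that are not nilpotent, so that the count becomes a sum of truncated traces of Hecke operators. In Section~\ref{sec:eis} we expand these traces spectrally and obtain \eqref{eq:Z} with an extra factor in the integrand. In Section~\ref{sec:roots} we show that this factor does not affect the poles of the logarithm, and we compare the poles at different roots of unity.

Several ideas are borrowed. That a sufficiently regular factor can be dropped is Mellit's observation \cite[Lemma~5.1]{Mel}, made for sums over partitions and proved with Macdonald polynomials. We use a Mayer expansion instead, as is done for instanton integrals in \cite{MY}; compare also the admissible series of \cite{KS}. The recursion in Proposition~\ref{prop:K} has the shape of the residue axiom for form factors \cite{Smi}, and its proof uses the vanishing of regularized inner products of Eisenstein series, in the spirit of \cite{Zag}. Quotients of Rankin--Selberg $L$-functions occur as spectral weights in \cite{JZ}.

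\subsection{Plethystic notation}
Put $X_n=X\otimes\F_{q^n}$. For a series $A$ attached to $(X,D)$, let $\psi_nA$ be the same series attached to $X_n$ and the pullback of $D$, evaluated at $(z^n,w^n)$. Square roots of powers of $q$ are positive. Then $\Log A=\sum_n\frac{\mu(n)}n\psi_n\log A$. We fix a line bundle $\mathcal O(1)$ of degree one. When convenient we also fix $R$ and compute modulo $w^{R+1}$.

\section{Truncations and Donaldson--Thomas invariants}\label{sec:trunc}

In this section we show that the invariants do not depend on how the stack of Higgs bundles is cut down to finite volume.

\subsection{Truncations}
A \emph{truncation} is a set $\cP$ of isomorphism classes of Higgs bundles, containing $0$, such that for each $R$ the following hold in rank at most $R$ for some constant $c$:
\begin{enumerate}
\item if $(E,\theta)\in\cP$, then $\mu_{\min}(E)\ge-c$;
\item if $F\subset E$ is a $\theta$-invariant subbundle with $\mu_{\min}(F)>c$, then $(E,\theta)\in\cP$ if and only if $(E/F,\theta)\in\cP$.
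\end{enumerate}
The conditions $\mu_{\min}\ge\tau$ and $\mu_{\min}>\tau$ are examples. Define $\sI^\cP\in\C((z))[[w]]$ as in \eqref{eq:I}, counting only the pairs in $\cP$.

Given a large $c$, put $\tau(G)=c+\max(0,\mu_{\max}(G))$ for a bundle $G$, with $\tau(0)=c$. We say that $E$ has a \emph{gap at} $j\ge1$ if its Harder--Narasimhan filtration has a step $F$ of rank $j$ such that $\mu_{\min}(F)>\tau(G)$, where $G=E/F$. The case $G=0$ is allowed. For $c\ge2g$ we then have $E\simeq F\oplus G$.

\begin{lemma}\label{lem:trunc}
For any two truncations, $\sI^\cP/\sI^{\cP'}\in\C[z^{\pm1}][[w]]$.
\end{lemma}

\begin{proof}
We argue modulo $w^{R+1}$ by induction on $R$. Take $c\ge|\ell|+2g$ valid for both truncations. Cutting at the gap of largest rank, if there is one, writes every bundle uniquely as $F\oplus G$, where $G$ has no gap and $\mu_{\min}(F)>\tau(G)$. The groups $\Hom(F,G)$, $\Hom(F,G(D))$, $\Ext^1(G,F)$ and $\Ext^1(G,F(D))$ vanish. Hence every Higgs field preserves $F$, membership of $\cP$ depends only on the induced field on $G$, and
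\[
|\Hom(G,F(D))|/|\Hom(G,F)|=q^{\ell\rk F\rk G}.
\]
It follows that $\sI^\cP=\sum_G\sI^\cP_G\cdot\sI^{>\tau(G)}$, where $\sI^\cP_G$ is the contribution of the bundle $G$. The sum is finite, since the slopes of $G$ lie in $[-c,Rc]$. The term $G=0$ is $\sI^{>c}$. The other $\sI_G^\cP$ are divisible by $w$, so by induction $\sI^\cP/\sI^{>c}$ has Laurent polynomial coefficients. The same holds for $\cP'$.
\end{proof}

\begin{corollary}\label{cor:period}
The series $(1-z^r)\sum_d\Om_D^{\ge0}(r,d)z^d$ is a polynomial. Thus $\Om_D(r,d)$ is well defined. Moreover $\Om_D(r,d)=\Om_{K-D}(r,d)$.
\end{corollary}

\begin{proof}
Apply the lemma, over each $X_n$, to $\sI^{\ge0}(z,w)$ and $\sI^{\ge1}(z,w)=\sI^{\ge0}(z,zw)$. The last statement follows from \cite[Proposition~4.1]{MS}. Indeed, $|\Hom(E,E(D))|=q^{(\ell+1-g)r^2}|\Hom(E,E(K-D))|$, so the two sums \eqref{eq:I} agree term by term.
\end{proof}

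\subsection{A truncation adapted to the Higgs field}
For a Higgs sheaf $(E,\theta)$ put
\[
C(E)=\coker(\theta:E(-D)\to E),\qquad E^{\rm inv}=E/\ker\theta^s\quad(s\gg0).
\]
The induced Higgs field on $E^{\rm inv}$ is injective. Let $\cJ$ be the set of Higgs bundles for which $C(E)$ and $E^{\rm inv}$ are both positive.

\begin{lemma}\label{lem:J}
$\cJ$ is a truncation.
\end{lemma}

\begin{proof}
Put $F_k=\im(\theta^k:E(-kD)\to E)$. Then $F_k/F_{k+1}$ is a quotient of $C(E)(-kD)$, and $F_R\simeq E^{\rm inv}(-RD)$. This gives i) with $c=R|\ell|$. Now let $F\subset E$ be a positive invariant subbundle. The kernel of $C(E)\twoheadrightarrow C(E/F)$ is a quotient of $F$. The kernel of $E^{\rm inv}\twoheadrightarrow(E/F)^{\rm inv}$ contains a quotient of $F$ with finite colength. Both kernels are therefore positive. Positivity is stable under quotients and extensions, so ii) follows.
\end{proof}

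\section{Jordan stratification}\label{sec:jordan}

Here we express $\sI^\cJ$ through the count of nilpotent endomorphisms and truncated traces of Hecke operators.

\subsection{Nilpotent endomorphisms}
Let $\mathsf N_\la(z)=\sum z^{\deg E}/|\Aut(E,\theta)|$, summed over positive bundles $E$ with a nilpotent endomorphism $\theta$ of generic Jordan type $\la$. This series was computed in \cite[\S5.6]{Sch}; see also \cite[\S6]{MS}. We use the form given in \cite[Proposition~3.1 and \S4.2]{Mel}. Let $\alpha_i$ and $q/\alpha_i$, for $1\le i\le g$, be the Weil numbers of $X$. For $|\la|\le R$,
\[
\mathsf N_\la=f_0(z_1,\dots,z_R)\prod_{s\in\la}\frac{\prod_{i}(z^{a}-\alpha_i^{-1}q^{l+1})(z^{a+1}-\alpha_iq^{l})}{(z^{a}-q^{l+1})(z^{a+1}-q^{l})},
\qquad z_j=q^{j-R}z^{\la_j}.
\]
Here $f_0$ is a rational function independent of $\la$. Its denominator is a product of monomials and of factors $1-z_j/z_k$ with $j\ne k$, $1-\alpha_i^{-1}z_j$ and $1-q\alpha_i^{-1}z_j/z_k$. None of these vanishes when all $x_j=z^{\la_j}$ have absolute value one.

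In row $i$ of $\la$, the boxes with leg $j-i$ have arms
\begin{equation}\label{eq:arms}
\la_i-\la_j\le a<\la_i-\la_{j+1}.
\end{equation}
Put $\beta_l(x)=\prod_i(1-\alpha_iq^{-l-1}x)/(1-q^{-l-1}x)$. By \eqref{eq:arms}, the product $\prod_s\beta_l(z^a)/\beta_l(z^{a+1})$ telescopes to $\prod_{i\le j\le R}\beta_{j-i}(x_i/x_j)/\beta_{j-i}(x_i/x_{j+1})$, with $x_{R+1}=1$. Hence
\begin{equation}\label{eq:N}
\mathsf N_\la=f(z^{\la_1},\dots,z^{\la_R})\prod_{s\in\la}q^{(g-1)(2l+1)}Z_X(q^{-l-1}z^{a+1}),
\end{equation}
where $f$ is rational, independent of $\la$, and regular on the unit torus.

\subsection{Hecke operators}
For a torsion sheaf $T$ and a function $\phi$ on bundles of rank $r$, let $(\sh_T\phi)(V)$ be the sum of $\phi(V')$ over the bundles $V'\supset V$ with $V'/V\simeq T$. These operators multiply as in the Hall algebra of torsion sheaves. An eigenvector \emph{has parameters} $b=(b_{v,1},\dots,b_{v,r})_v$ if $\sh_{k(v)^j}$ acts on it by $q_v^{-\binom j2}e_j(b_v)$, where $q_v=q^{\deg v}$ and $e_j$ is the elementary symmetric function. Write $\sh_T(b)$ for the eigenvalue of $\sh_T$. It is a product of normalized Hall--Littlewood polynomials, and \cite[II.1, III.3, III.4]{Mac} give
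\begin{equation}\label{eq:cauchy}
\begin{aligned}
\sum_T\sh_T(b)s^{\deg T}&=\prod_{v,j}(1-b_{v,j}s^{\deg v})^{-1}=:L(b,s),\\
\sum_T|\Aut T|\,\sh_T(a)\sh_T(b)s^{\deg T}&=\prod_{v,i,j}\frac{1-a_{v,i}b_{v,j}s^{\deg v}}{1-q_va_{v,i}b_{v,j}s^{\deg v}}.
\end{aligned}
\end{equation}

Put $\langle\la,\la\rangle=\sum_s(2l(s)+1)$ and $a(\la)=\sum_sa(s)$. Let $1_E$ be the characteristic function of the class of $E$.

\begin{proposition}\label{prop:jordan}
We have
\[
\sI^\cJ=\sum_\la\mq^{-\ell\langle\la,\la\rangle}z^{-\ell a(\la)}\mathsf N_\la\,w^{|\la|}\sum_{r\ge0}w^r\sum_{E\ge0,\ \rk E=r}z^{\deg E}(\mathsf T_{\la,r}1_E)(E),
\]
where $\mathsf T_{\la,r}$ is a Hecke operator with coefficients in $\C[z^{\pm1}]$. The $(\la,r)$ term counts the Higgs bundles whose generic fibre has nilpotent part of type $\la$ and invertible part of rank $r$. If $\phi$ has parameters $b$ and $\phi(V(D))=\omega\phi(V)$, then $\mathsf T_{\la,r}$ acts on $\phi$ by the coefficient of $s^{\ell r}$ in
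\[
(-q^{-k-r/2})^{\ell r}\,\omega^{-1}L(b,s)\prod_{i=1}^k\frac{L(b,q^{k-i+1}z^{-\la_i}s)}{L(b,q^{k-i}z^{-\la_i}s)},
\]
where $k$ is the number of parts of $\la$.
\end{proposition}

The next lemma is the inductive step of \cite[Proposition~5.2]{MS}. It does not require nilpotency.

\begin{lemma}\label{lem:step}
Let $\theta_I:I\to I(D)$ have kernel $A$ and cokernel $Q$, and fix an epimorphism $B\to Q$. Consider the extensions $0\to I\to F\to B\to0$ equipped with a map $F\to I(D)$ that extends $\theta_I$ and induces $B\to Q$. Their groupoid has volume $q^{-\chi(B,A)}$.
\end{lemma}

\begin{proof}
Let $J=\im\theta_I$. Such a map is the same as an isomorphism between the pushout of $F$ along $I\to J$ and the pullback of $0\to J\to I(D)\to Q\to0$ to $B$. Our groupoid is thus a fibre of the functor from extensions of $B$ by $I$ to extensions of $B$ by $J$. The map $\Ext^1(B,I)\to\Ext^1(B,J)$ is onto, so every fibre has volume $q^{-\chi(B,I)+\chi(B,J)}$.
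\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jordan}]
Fix a bundle $E'$ of rank $r$ with an injective Higgs field. Then $T=C(E')$ is a torsion sheaf of degree $\ell r$. We count, with weight $z^{\deg E-\deg E'}$, the Higgs bundles $E$ with nilpotent part of generic type $\la$, with $C(E)\ge0$, and with a given isomorphism $E^{\rm inv}\simeq E'$.

We may allow $E$ to have a torsion subsheaf $T_0$ on which $\theta$ is nilpotent. Dividing by $T_0$ changes neither $E^{\rm inv}$ nor the positivity of $C(E)$. Also $|\Hom(V,T_0(D))|=|\Hom(V,T_0)|$ for a bundle $V$. So the count is only multiplied by the series $\mathsf N^{\rm tor}\in1+z\C[[z]]$ of nilpotent torsion Higgs sheaves, which does not depend on $D$.

\emph{Step 1: reduction to flags.} Define $F_h$ as in Lemma~\ref{lem:J}, and put $C_h=(F_h/F_{h+1})(hD)$. The Higgs field induces epimorphisms
\[
C(E)=C_0\twoheadrightarrow C_1\twoheadrightarrow\cdots\twoheadrightarrow T,
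\]
and $F_h=E'(-hD)$ for $h\gg0$. Let $\gamma_j=(m_j,d_j)$ be the rank and degree of $\ker(C_{j-1}\to C_j)$, so that $\la=(1^{m_1}2^{m_2}\cdots)$. The classes of $F_h/F_{h+1}$ and of $A_h=\ker(\theta|F_h)$ are
\[
[T]+\sum_{j>h}\gamma_j(-hD)\qquad\text{and}\qquad\sum_{j>h}\gamma_j(-(j-1)D).
\]
In particular $\deg E-\deg E'=\sum_jjd_j-\ell a(\la)$. Starting from $E'(-hD)$, we rebuild $E$ by repeated use of Lemma~\ref{lem:step}. The Higgs sheaves over a given chain $C_\bullet$ have volume $q^u$, where
\[
u=-\sum_{h\ge0}\chi(F_h/F_{h+1},A_{h+1})=u_0+\frac\ell2\big(|\la|^2-\langle\la,\la\rangle\big)+\ell r(|\la|-k)
\]
and $u_0=-\sum_{i,j}\min(i,j-1)\chi(\gamma_i,\gamma_j)$.

A chain $C_\bullet$ is the same as a filtered sheaf $G_1\subset G_2\subset\dots\subset G$, with graded pieces of classes $\gamma_j$, together with an extension $C_0$ of $T$ by $G$. Let $V$ be the torsion-free quotient of $G$ and $V_\eta$ its generic fibre. The positivity of $C_0$ depends only on the image of the extension in $\Ext^1(T,V)=\Hom(T,V_\eta/V)$, and the Euler form vanishes on pairs of torsion sheaves. Hence the extensions with $C_0\ge0$ have volume $(\mathsf H_T1^{\ge0})(V)$. Here $1^{\ge0}$ is the characteristic function of positive bundles and
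\[
\mathsf H_T=\sum_{T'\subset T}|\Aut(T/T')|\,\sh_{T/T'}.
\]
Our count is therefore $q^{u-u_0}z^{-\ell a(\la)}\mathcal E(\mathsf H_T1^{\ge0})/\mathsf N^{\rm tor}$, where
\[
\mathcal E(\phi)=\sum_{G_\bullet}\frac{q^{u_0}z^{\sum jd_j}}{|\Aut G_\bullet|}\,\phi(V).
\]
This lies in $\C((z))$ whenever $\mu_{\min}$ is bounded below on the support of $\phi$. Taking $D=0$ and $E'=0$ shows that $\mathcal E(1^{\ge0})=\mathsf N_\la\mathsf N^{\rm tor}$.

\emph{Step 2: $\mathcal E$ is a Hecke eigenvector.} Send $G_\bullet$ to the flag of subbundles $V_\bullet$ of $V$ with the same generic fibre. The fibres of this map consist of data supported at finitely many points. Their volumes, graded by the change in the $d_j$, do not depend on $V_\bullet$, because $V_\bullet$ is locally trivial. The weight $q^{u_0}z^{\sum jd_j}$ is a constant times a character of $(d_j)$. So, up to a factor independent of $\phi$, we may sum over flags of subbundles only.

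Such flags with given degrees have volume $q^{-\sum_{i<j}\chi(\gamma_j,\gamma_i)}$ times a constant, by Siegel's formula. Adding $u_0$ to this exponent gives a symmetric expression in the $\gamma_j$, which does not involve the degrees. Hence $\mathcal E(\phi)$ is proportional to $\sum_{(d_j)}z^{\sum jd_j}\mathrm{Av}_{(d_j)}(\phi)$, where $\mathrm{Av}$ is the mean over flags of subbundles, that is, the constant term.

The constant term is compatible with the Satake isomorphism. A modification of length one at $v$ can be made in the $i$-th step of a full flag in $q_v^{i-1}$ ways, and it raises $d_{\la_{k+1-i}}$ by $\deg v$. So $\mathcal E(\sh_{T'}\phi)=\sh_{T'}(a)\mathcal E(\phi)$ for all $T'$, with
\[
a_{v,i}=(q^{k-i}z^{-\la_i})^{\deg v},\qquad 1\le i\le k.
\]
Our count equals $q^{u-u_0}z^{-\ell a(\la)}\mathsf N_\la\mathsf H_T(a)$.

\emph{Step 3: summation over $E'$.} Multiply by $\mq^{-\ell(r+|\la|)^2}$. The injections $E'(-D)\to E'$ modulo $\Aut E'$ correspond to the bundles that contain $E'(-D)$ and are isomorphic to $E'$. We obtain the stated formula with
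\[
(\mathsf T_{\la,r}\phi)(V)=(-q^{-k-r/2})^{\ell r}\sum_{\deg T=\ell r}\mathsf H_T(a)\,(\sh_T\phi)(V(-D)).
\]
By the multiplication rule of the Hall algebra, $\sum_T\mathsf H_T(a)\sh_T(b)s^{\deg T}$ is the product of the two series \eqref{eq:cauchy}. This gives the eigenvalue.
\end{proof}

\section{Eisenstein series on positive bundles}\label{sec:eis}

We now expand the traces of Proposition~\ref{prop:jordan} spectrally.

\subsection{The spectral decomposition}
By \cite{Laf,MW1}, the set $\Pi$ indexes the unramified unitary discrete spectrum of the groups $GL_r$, which has multiplicity one. Let $\phi_\pi$ be the corresponding function on bundles of rank $r=\rk\pi$. Its parameters satisfy $L(b,s)=L(\pi,q^{(r-1)/2}s)$. It is square summable in each degree for the measure $1/|\Aut E|$.

By multiplicity one, $\phi_\pi$ is supported on a single class of degrees modulo $e$. This class is zero. For a cusp form, the first Whittaker coefficient is nonzero and involves bundles of degree $r(r-1)(g-1)$. The general case follows by taking the cuspidal constant term. The twists of $\phi_\pi$ by $r$-th roots of unity that move $\pi$ are orthogonal to $\phi_\pi$. So $\phi_\pi$ has the same norm in every degree divisible by $e$.

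We normalize this norm to be one and arrange that $\phi_{x\pi}=x^{\deg}\phi_\pi$. On each circle $C$ we choose a base point $\pi_C$ and use the coordinate $y(x\pi_C)=x^e$. Allowing $x\in\C^*$ complexifies $C$.

The Eisenstein series are $\phi_\bp=\phi_{\pi_1}*\dots*\phi_{\pi_N}$, where
\[
(\phi*\phi')(E)=\sum_{F\subset E}q^{\chi(E/F,F)/2}\phi(F)\phi'(E/F)
\]
and the sum is over subbundles. We use the following standard facts \cite[Chapters II, IV, VI]{MW2}. See \cite{Kap} for the translation into the language of bundles.

\begin{enumerate}[label=(E\arabic*)]
\item Each $\phi_\bp(E)$ continues to a rational function of $\bp$, regular on $\Pi^N$. The function $\phi_\bp$ is a Hecke eigenvector with $L(b,s)=\prod_iL(\pi_i,q^{(r-1)/2}s)$, where $r$ is the total rank.
\item (Plancherel formula.) $\sum_N\frac1{N!}\int_{\Pi^N}\phi_\bp(E)\overline{\phi_\bp(E')}\,d\bp=\delta_{E,E'}|\Aut E|$.
\item (Functional equation.) Adjacent factors are exchanged by $\phi_\pi*\phi_{\pi'}=M(\pi,\pi')\,\phi_{\pi'}*\phi_\pi$. The Gindikin--Karpelevich formula gives, after telescoping,
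\[
M(\pi,\pi')=q^{(1-g)\rk\pi\rk\pi'}\prod_{j=1}^{\min(m,m')}\frac{L(\sigma^\vee\otimes\sigma',q^{|m-m'|/2+j-1})}{L(\sigma^\vee\otimes\sigma',q^{-|m-m'|/2-j})}.
\]
\item (Constant term.) Put $\tilde\phi(E)=\phi(E)|\Aut E|^{-1/2}$. If $\mu_{\min}(F)>\mu_{\max}(G)+2g$, then
\[
\tilde\phi_\bp(F\oplus G)=\sum_\ba c_\ba(\bp)\,\tilde\phi_{\bp^{\ba,1}}(F)\,\tilde\phi_{\bp^{\ba,2}}(G).
\]
The sum is over $0\le a_i\le m_i$ with $\sum a_i\rk\sigma_i=\rk F$. We have put $\pi_i^{\ba,1}=(q^{-(m_i-a_i)/2}\sigma_i,a_i)$ and $\pi_i^{\ba,2}=(q^{a_i/2}\sigma_i,m_i-a_i)$, omitting entries of rank zero. The $c_\ba$ are rational, and $c_{(m_1,0,\dots,0)}=1$.
\end{enumerate}
In (E4) all extensions of $G$ by $F$ split, so the left side is a constant term. For $N=1$ the formula is the description of the residual spectrum in \cite{MW1}. The general case follows by the Bruhat decomposition.

By purity \cite{Del,Laf}, the zeros of $L(\sigma\otimes\sigma'^\vee,t)$ have absolute value $q^{-1/2}$. Put $\Lambda^\circ(\pi,\pi';z)=(1-z^ey/y')\Lambda(\pi,\pi';z)$ if $\pi$ and $\pi'$ lie on the same circle, and $\Lambda^\circ=\Lambda$ otherwise. Then $\Lambda^\circ$ has no zero and no pole for $|z|=1$.

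The functional equation of $L$-functions turns (E3) into
\begin{equation}\label{eq:kappa}
M(\pi,\pi')=\frac{\kappa(\pi,\pi')}{\kappa(\pi',\pi)},\qquad
\kappa(x\pi_C,x'\pi_{C'})=b_{CC'}\,\Lambda(\pi_C,\pi_{C'};x/x'),
\end{equation}
for suitable constants $b_{CC'}\ne0$. For $C\ne C'$ these absorb the root numbers. For $C=C'$ no constant is needed, since $V=\sigma\otimes\sigma^\vee$ is orthogonal and therefore $L(V,t)=(qt^2)^{(g-1)\rk V}L(V,1/qt)$. We take $b_{CC}=1/\Lambda^*(\pi_C)$.

\subsection{Truncated inner products}
Let $\T$ and $\T'$ be products of circles of $\Pi$, both of total rank $r$. Let $\phi^*_{\bp'}(E)$ be the rational function that equals $\overline{\phi_{\bp'}(E)}$ on $\T'$. Summing degree by degree, put
\[
\cK(\bp,\bp')=\sum_{E\ge0}u(E),\qquad u(E)=\frac{\phi_\bp(E)\phi^*_{\bp'}(E)}{|\Aut E|}.
\]

\begin{proposition}\label{prop:K}
The series $\cK(z\bp,\bp')$ converges uniformly on $\T\times\T'$ for each $|z|<1$, and $\cK$ is a rational function. Near $\T\times\T'$ its only singularities are simple poles along the divisors $\pi_i=\pi'_j$. Moreover
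\[
\big[(1-y_1/y_1')\,\cK(\bp,\bp')\big]_{\pi_1=\pi_1'}=\cK\big((\pi_2,\pi_3,\dots),(\pi_2',\pi_3',\dots)\big).
\]
\end{proposition}

\begin{proof}
Fix a closed point $v$, and define gaps using $c=2g+\deg v$.

\emph{Step 1: rationality.} If $E=F\oplus G$ has a gap at $j$, put $t_jE=F(1)\oplus G$. The operations $t_j$ commute. Every bundle is uniquely of the form $\prod_jt_j^{n_j}E_0$, where $n_j\ge0$, the index $j$ runs over the gaps of $E_0$, and $\mu_{\min}(F)\le\tau(G)+1$ at each gap of $E_0$. Only finitely many $E_0$ occur once $\mu_{\min}$ is bounded below.

On bundles with a gap at $j$, (E4) gives $u=\sum u_{\ba\ba'}$ with $u_{\ba\ba'}(t_jE)=\eta_{\ba\ba'}u_{\ba\ba'}(E)$. The $\eta_{\ba\ba'}$ are constant multiples of distinct monomials on $\T\times\T'$. Thus $u$ satisfies a linear recurrence in each $n_j$, and so does each of its eigencomponents $u_{\ba\ba'}$. It follows that $\cK\prod(1-\eta_{\ba\ba'})$ is a finite combination of values $u(E)$, with coefficients polynomial in the $\eta_{\ba\ba'}$. By (E1) it is regular on $\T\times\T'$.

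On $\T\times\T'$ we have $|\eta_{\ba\ba'}|\le1$, which gives the convergence. Equality holds only if all $a_i\in\{0,m_i\}$ and all $a_i'\in\{0,m_i'\}$. Such $\ba,\ba'$ correspond to nonempty sets of indices $I,J$ of equal total rank. The hypersurfaces $\eta_{IJ}=1$ are reduced and have no common components. So the poles near $\T\times\T'$ are simple and lie on these hypersurfaces.

\emph{Step 2: the residues.} Let $H$ be a component of $\{\eta=1\}$, where $\eta=\eta_{IJ}$. Each $u_{\ba\ba'}(E)$ is a function of $\bp$ times a function of $\bp'$, so it has no pole along $H$. By the recurrences, only the sum of the terms $u_{IJ}$ can have a pole along $H$. This sum is
\[
c_Ic_J^*\sum_{G\ge0}u_2(G)\sum_{\mu_{\min}(F)>\tau(G)}u_1(F),
\]
where $u_1$ and $u_2$ are the summands of $\cK(\bp_I,\bp'_J)$ and $\cK(\bp_{I^c},\bp'_{J^c})$.

For the finitely many possible slopes $\mu\in[0,1)$ put $\rho_\mu=\sum_{\mu_{\min}(F)=\mu}u_1(F)$. These $F$ have no gap at their full rank, so $\rho_\mu$ has no pole along $H$. Multiplying the inner sum above by $1-\eta$ gives $\sum_\mu\eta^{n(\mu,G)}\rho_\mu$, where $n(\mu,G)$ is the integer with $\tau(G)<\mu+n(\mu,G)\le\tau(G)+1$. By Step 1, $\sum_Gu_2(G)\eta^{n(\mu,G)}$ is rational and restricts on $H$ to $\cK(\bp_{I^c},\bp'_{J^c})$. Hence
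\begin{equation}\label{eq:res}
\big[(1-\eta)\cK(\bp,\bp')\big]_H=c_Ic_J^*\,\rho\,\cK(\bp_{I^c},\bp'_{J^c}),\qquad
\rho=\big[(1-\eta)\cK(\bp_I,\bp_J')\big]_H.
\end{equation}

\emph{Step 3: computation of $\rho$.} We may now assume that $I$ and $J$ contain all the indices. Let $\sh=\sh_{k(v)^i}$, with eigenvalues $\vartheta$ on $\phi_\bp$ and $\vartheta'$ on $\phi_{\bp'}$. Its transpose acts on $\phi^*_{\bp'}$ by $\vartheta'$. A bundle containing a positive bundle of the same rank is positive. Therefore
\[
(\vartheta'-\vartheta)\cK=\sum_{-\deg v\le\mu_{\min}(E)<0}\frac{\phi^*_{\bp'}(E)\;\sh(1^{\ge0}\phi_\bp)(E)}{|\Aut E|}.
\]
No bundle in this sum has a gap at $r$. If $E=F\oplus G$ has a gap at $j<r$, its modifications are isomorphic to sums $F'\oplus G'$ of modifications of $F$ and $G$. Their positivity depends only on $G'$, and their multiplicities are unchanged by $t_j$. So the summand satisfies the same recurrences as $u$ for $j<r$, and the sum has no pole along $H$.

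If $\rho\ne0$, we conclude that $\bp$ and $\bp'$ have the same parameters at $v$ everywhere on $H$. Both projections of $H$ then have finite fibres. As $\dim H=|I|+|J|-1$, this forces $|I|=|J|=1$.

In that case both functions are square summable. By Abel summation, the value of $\rho$ at a unitary point of $H$ is the inner product of $\phi_\pi$ and $\phi_{\pi'}$ over $r$ consecutive degrees. It is zero unless $\pi=\pi'$, and then it is $r/e$. On a single circle $\eta=(y/y')^{r/e}$, so $(1-y/y')\cK(\pi,\pi')=1$ on the diagonal. The proposition now follows from \eqref{eq:res} and $c_{\{1\}}=1$.
\end{proof}

\begin{corollary}\label{cor:R}
We have $\cK(z\bp,\bp)=\Delta(\bp;z)\,\cR(z\bp,\bp)$, where $\cR(\bp,\bp')$ is defined whenever $\T'$ is a reordering of $\T$ and has the following properties. It is holomorphic near $\T\times\T'$, it is symmetric in $\bp$ and in $\bp'$ separately, and it does not change when a common entry is deleted from $\bp$ and $\bp'$.
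\end{corollary}

\begin{proof}
Put $\cR=\cK/\cK_0$, where
\[
\cK_0(\bp,\bp')=\frac{\prod_{i,j}\kappa(\pi_i,\pi_j')}{\prod_{i<j}\kappa(\pi_j,\pi_i)\kappa(\pi_i',\pi_j')}.
\]
Then $\cK_0(z\bp,\bp)=\Delta(\bp;z)$. By \eqref{eq:kappa}, and since $|M|=1$ on $\Pi^2$, the functions $\cK$ and $\cK_0$ transform alike under permutations. So $\cR$ is symmetric. The poles of $\cK$ are cancelled by those of $\cK_0$. The zeros of $\cK_0$ near the torus are simple and lie along $\pi_i=\pi_j$ and $\pi_i'=\pi_j'$. A symmetric function cannot have a simple pole there, so $\cR$ is holomorphic. Finally, $\cK_0$ satisfies the same residue recursion as $\cK$, which gives the deletion property.
\end{proof}

Substituting $s=q^{-k-r/2}t$ in Proposition~\ref{prop:jordan}, we see that $\mathsf T_{\la,r}$ acts on $\phi_\bp$ by the constant term in $t$ of $\prod_iY_\la(\pi_i)$. Combining this with (E2), \eqref{eq:N} and Corollary~\ref{cor:R} gives
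\begin{equation}\label{eq:IJ}
\sI^\cJ=\sum_\la Z_\la w^{|\la|}\sum_{N\ge0}\frac1{N!}\int_{\Pi^N}\sF(\la,\bp)\,\Delta(\bp;z)\prod_iY_\la(\pi_i)\,w^{\rk\pi_i}d\pi_i,
\end{equation}
where
\[
\sF(\la,\bp)=z^{\ell|\la|}f(z^{\la_1},\dots,z^{\la_R})\,\cR(z\bp,\bp).
\]

\section{Expansion at roots of unity}\label{sec:roots}

It remains to remove $\sF$ from \eqref{eq:IJ}. We fix $\xi$ with $|\xi|=1$ and write $z=\xi e^\hbar$. This section is devoted to the following result.

\begin{proposition}\label{prop:roots}
The coefficients of $\cZ_D$ extend meromorphically to a neighbourhood of $\xi$.
\begin{enumerate}
\item The series $\log\cZ_D-\log\sI^\cJ$ is regular at $\xi$.
\item If $\xi$ is not a root of unity, then $\log\cZ_D$ is regular at $\xi$. There are series $\cS_X(w)$, depending on $(X,D)$, such that for $\xi$ of order $n$
\[
\log\cZ_D=\frac{\cS_{X_n}(w^n)}{n^2\hbar}+O(1).
\]
\end{enumerate}
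\end{proposition}

\subsection{Configurations}
A \emph{configuration} is a pair $A=(\la,\bp)$ of a partition and a finite multiset in $\Pi$. Its rank is $|\la|+\sum\rk\pi_i$. Configurations form a monoid $\cC$ under row-wise addition of partitions and union of multisets. We discard ranks above $R$. Distributions on $\cC$, that is, symmetric distributions on the relevant tori, form a commutative algebra under convolution. We write $[A]$ for a point mass. Every integral over $\cC$ includes the factor $w^{\rk A}$.

Put $\varphi_0^\circ(x)=(1-x)\varphi_0(x)$ and $\varphi_l^\circ=\varphi_l$ for $l>0$. If $\pi$ and $\pi'$ lie on the same circle, put $e(\pi,\pi')=e(\pi)$ and $c(\pi,\pi')=(1-z^ey/y')^{-1}$. Otherwise let both be zero. Define
\begin{gather*}
\nu=\sum_{\la,N}\frac{1}{N!\prod_m(z;z)_{\la_m-\la_{m+1}}}\int_{\Pi^N}\det\big(c(\pi_i,\pi_j)\big)\,[\la,\bp]\,d\bp,\\
\sG(\la,\bp)=\prod_{s\in\la}\varphi^\circ_{l(s)}(z^{a(s)+1})\cdot\prod_iY_\la(\pi_i)\cdot\prod_{i,j}\frac{\Lambda^\circ(\pi_i,\pi_j;z)}{\Lambda^\circ(\pi_i,\pi_j;1)}\cdot\prod_{i<j}z^{-e(\pi_i,\pi_j)},
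\end{gather*}
where $(z;z)_b=(1-z)\cdots(1-z^b)$. For fixed small $t$, the function $\sG$ is analytic and nowhere zero when $z$ is near the unit circle. By \eqref{eq:arms} and Cauchy's determinant,
\begin{equation}\label{eq:nu}
\cZ_D=\int\sG\,d\nu,\qquad\sI^\cJ=\int\sF\sG\,d\nu.
\end{equation}

Euler's identity and the expansion of a determinant in cycles give
\[
\log\nu=\sum_{m,j\ge1}\frac{[j\cdot(1^m)]}{j(1-z^j)}+\sum_{C}\sum_{j\ge1}\frac{(-1)^{j-1}}j\int_{C^j}\frac{[\pi_1,\dots,\pi_j]\,d\bp}{\prod_{i\in\mathbb Z/j}(1-u_i)},\qquad u_i=z^e\frac{y_i}{y_{i+1}}.
\]
Since $\prod u_i=z^{ej}$, we have
\begin{equation}\label{eq:cycle}
\prod_i\frac1{1-u_i}=\frac1{1-z^{ej}}\sum_{\min(n_i)=0}\ \prod_iu_i^{n_i}.
\end{equation}
Analytic functions on a torus have exponentially decreasing Fourier coefficients. So the last sum, paired with such functions, converges for $z$ near $\xi$. Its Taylor coefficients in $\hbar$ are distributions, as their Fourier coefficients grow polynomially. This gives the meromorphic continuation of the integrals \eqref{eq:nu}, and shows that they may be expanded in $\hbar$ term by term. It also shows that both are regular if $\xi$ is not a root of unity.

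From now on let $\xi$ have order $n$. Call $(\la,\bp)$ \emph{neutral} if $n$ divides every $\la_i$ and $\xi\bp=\bp$. Let $\cC_0$ be the monoid of neutral configurations. The orbit $O(\pi)$ of $\pi$ under $\xi$ has $k=n/\gcd(n,e)$ elements. If $\xi^{ej}=1$, the sum in \eqref{eq:cycle} at $z=\xi$ runs over all characters of the torus $\prod u_i=1$. It is therefore the point mass at $u_1=\dots=u_j=1$. Hence
\begin{equation}\label{eq:S}
\nu=e^{S/\hbar}*\nu',\qquad
S=-\sum_{m,j}\frac{[nj\cdot(1^m)]}{n^2j^2}-\sum_{C,j}\frac{(-1)^{kj-1}}{ek^2j^2}\int_C[j\cdot O(\pi)]\,d\pi,
\end{equation}
where $\nu'$ is a power series in $\hbar$ whose coefficients are distributions. Note that $S$ is a measure supported on $\cC_0$.

\subsection{A cluster expansion}
For $F:\cC_0\to\C[[\hbar]]$ and $A_1,\dots,A_p\in\cC_0$ put
\[
F[A_1,\dots,A_p]=\sum_{I\subset\{1,\dots,p\}}(-1)^{p-|I|}F\Big(\sum_{i\in I}A_i\Big),
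\]
so that $F(\sum A_i)=\sum_IF[A_I]$. Call $F$ \emph{slow} if $F[A_1,\dots,A_p]=O(\hbar^p)$ for all $p$ and all $A_i$. We have $(FF')[A_I]=\sum_{J\cup J'=I}F[A_J]F'[A_{J'}]$. So slow functions form a $\C[[\hbar]]$-algebra, closed under $\hbar$-adic limits. It contains the functions $\hbar\la_i$, $\hbar\sum_ih(\pi_i)$ and $\hbar^2\sum_{i,j}h(\pi_i,\pi_j)$, for any $h$ with values in $\C[[\hbar]]$. All functions below have continuous coefficients.

A \emph{hypergraph} on $\{1,\dots,N\}$ is a set $H$ of subsets with at least two elements each. If it is connected, then $\sum_{I\in H}(|I|-1)\ge N-1$. It is a \emph{hypertree} if it is connected and equality holds.

\begin{lemma}\label{lem:mayer}
Let $G=\chi e^W$ on $\cC_0$, where $\chi:\cC_0\to\C^*$ is multiplicative, $W(0)=0$, $W=O(\hbar)$, and $\hbar W$ is slow. Let $W^{\rm top}(A_1,\dots,A_p)$ be the coefficient of $\hbar^{p-1}$ in $W[A_1,\dots,A_p]$. Put $Z_0=\int G\,de^{S/\hbar}$.
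\begin{enumerate}
\item We have $\log Z_0=\cS/\hbar+O(1)$, where
\[
\cS=\sum_{N\ge1}\frac1{N!}\sum_{H\ \mathrm{hypertree}}\int\prod_{I\in H}W^{\rm top}(A_I)\prod_{i=1}^N\chi(A_i)\,dS(A_i).
\]
\item If $F$ is slow, then $Z_0^{-1}\int FG\,de^{S/\hbar}$ is regular at $\hbar=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G(A_1+\dots+A_N)=\prod_iG(A_i)\prod_{|I|\ge2}(1+g_I)$, where
\[
g_I=e^{W[A_I]}-1=\hbar^{|I|-1}W^{\rm top}(A_I)+O(\hbar^{|I|}).
\]
Expanding the product expresses $Z_0$ as a sum over hypergraphs. By the exponential formula, $\log Z_0$ is the sum over connected ones. The term of $H$ has order at least $-N+\sum_I(|I|-1)$ in $\hbar$, which proves i).

For ii), insert $F(\sum A_i)=\sum_JF[A_J]$. Division by $Z_0$ leaves the pairs $(J,H)$ such that every component of $H$ meets $J$. For these $|J|+\sum_I(|I|-1)\ge N$.
\end{proof}

\begin{lemma}\label{lem:slow}
The restriction of $\sG$ to $\cC_0$ has the form required in Lemma~\ref{lem:mayer}. For every $B\in\cC$, the functions $A\mapsto\sG(A+B)/\sG(A)$ and $A\mapsto\sF(A+B)$ are slow.
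\end{lemma}

\begin{proof}
Let $A=(\la,\bp)$ be neutral, so that $z^{\la_i}=e^{\hbar\la_i}$. Let $B=(\mu,\bp')$. We treat the four factors of $\sG$ in turn, and then $\sF$.

(a) Put $\Phi_l(b)=\prod_{a=1}^b\varphi_l^\circ(z^a)$. By \eqref{eq:arms}, the first factor is
\[
\prod_{i\le j\le R}\Phi_{j-i}(\la_i-\la_{j+1})/\Phi_{j-i}(\la_i-\la_j).
\]
For fixed $b'$, the quotient $\Phi_l(nb+b')/\Phi_l(nb)$ is an invertible power series in $\hbar b$ and $\hbar$. So it gives slow functions of $A$. Define $\tilde\varphi_l$ by $\tilde\varphi_l(x^n)=\prod_{i=1}^n\varphi_l^\circ(\xi^ix)$. Group the factors of $\Phi_l(nb)$ in blocks of $n$, and apply Faulhaber's formula to the Taylor series of the logarithm of a block. This gives
\begin{equation}\label{eq:Phi}
\log\frac{\Phi_l(nb)}{\tilde\varphi_l(1)^b}=\frac1{n^2\hbar}\int_0^{n^2\hbar b}\log\frac{\tilde\varphi_l(e^s)}{\tilde\varphi_l(1)}\,ds+P(\hbar b,\hbar),
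\end{equation}
where $P$ is a power series without constant term. This has the required form.

(b) Write the second factor as $Y(x;\bp)=\prod_iY(x;\pi_i)$, with $x_j=z^{\la_j}$. On $\cC_0$ it equals $Y(1;\bp)e^W$, where
\[
W=\sum_i\log\big(Y(e^{\hbar\la};\pi_i)/Y(1;\pi_i)\big).
\]
Expanding in the $\hbar\la_j$ shows that $\hbar W$ is slow. Since $\xi\bp=\bp$, the function $Y(x;\bp)$ depends only on the $x_j^n$. The quotient of the values at $A+B$ and at $A$ is thus
\[
Y(z^\mu e^{\hbar\la};\bp')\cdot\exp\sum_i\log\frac{Y(e^{\hbar\la+\hbar\mu};\pi_i)}{Y(e^{\hbar\la};\pi_i)}.
\]
Each logarithm is $\hbar$ times a power series in $\hbar$ and the $\hbar\la_j$. So the quotient is slow.

(c) The third factor is $U(\bp,\bp)$ for a bimultiplicative function $U$. Since $n$ divides $k\rk\sigma$, the product of $\Lambda^\circ$ over a $\xi$-orbit in either argument is invariant under $z\mapsto\xi z$. So if one of two multisets is neutral, $U$ takes on them the value $\exp(\hbar\sum h(\pi,\pi'))$, where
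\[
\hbar\,h(\pi,\pi')=\log\big(\Lambda^\circ(\pi,\pi';e^\hbar)/\Lambda^\circ(\pi,\pi';1)\big).
\]
Both claims follow for this factor.

(d) The last factor is $\prod_Cz^{-e\binom{N_C}2}$, where $N_C$ is the number of points on $C$. For neutral $A$ we have $k\mid N_C$. Hence $\xi^{eN_C}=1$ and $\xi^{-e\binom{N_C}2}=(-1)^{(k-1)N_C/k}$. The sign is multiplicative, and the powers of $e^\hbar$ are handled as in (c).

(e) The first two factors of $\sF(A+B)$ are power series in $\hbar$ and the $\hbar\la_j$. For the third, let $\bp_1,\dots,\bp_p$ be neutral and consider the holomorphic function
\[
(\hbar_1,\dots,\hbar_p)\longmapsto\cR\Big(z\bp'+\sum_ie^{\hbar_i}\bp_i,\ \bp'+\sum_i\bp_i\Big).
\]
By Corollary~\ref{cor:R}, setting $\hbar_i=0$ deletes $\bp_i$. Also $e^\hbar\bp_i=z\bp_i$ as multisets. So the $p$-th difference is the alternating sum of the values of this function on $\{0,\hbar\}^p$. This is $O(\hbar^p)$.
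\end{proof}

\subsection{Proof of Proposition~\ref{prop:roots}}
Take $G=\sG|_{\cC_0}$ in Lemma~\ref{lem:mayer}. Using \eqref{eq:S}, we evaluate the integrals \eqref{eq:nu} first over $A$ against $e^{S/\hbar}$ and then over $B$ against $\nu'$. By Lemmas~\ref{lem:mayer} and~\ref{lem:slow}, the inner integral is $Z_0$ times a power series in $\hbar$ with coefficients smooth in $B$. Hence $\cZ_D/Z_0$ and $\sI^\cJ/Z_0$ are regular at $\hbar=0$. Both equal $1$ at $w=0$. This proves i), and shows that $\log\cZ_D=\cS/\hbar+O(1)$.

Let $\cS_X$ be the series $\cS$ for $\xi=1$. It remains to show that $\cS=n^{-2}\cS_{X_n}(w^n)$ in general. We mark with a prime the objects attached to $X_n$, to the root of unity $1$ and to the parameter $t^n$. Let $\Gamma=\mathrm{Gal}(X_n/X)$.

The geometric restriction of an irreducible $\sigma$ is a sum of $e$ distinct irreducible local systems, permuted cyclically by Frobenius \cite[\S2.1]{Yu}. By Clifford theory, the induction of any $\rho\in\Pi'$ is a single orbit $O(\pi)$. Over the circle of $\pi$ there lie $\delta=\gcd(n,e)$ circles of $\Pi'$, each with stabilizers of order $e/\delta$. Define
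\[
\iota:\cC'\to\cC_0,\qquad\iota(\mu,\boldsymbol\rho)=(n\mu,\Ind\boldsymbol\rho).
\]
This map is additive and multiplies ranks by $n$.

The invariance of $L$-functions under induction, Mackey's formula, and the identity $\omega_{\Ind\rho}(D)=(-1)^{(n-1)\ell\rk\rho}\omega_\rho(D)$ give
\begin{equation}\label{eq:bc}
\begin{gathered}
\tilde\varphi_l=(\varphi_l^\circ)',\qquad Y(x;\Ind\rho)=Y'(x^n;\rho),\\
\prod_{\pi_1,\pi_2}\Lambda(\pi_1,\pi_2;z)=\prod_{\gamma\in\Gamma}\Lambda'(\rho_1,\gamma\rho_2;z^n),
\end{gathered}
\end{equation}
where $\pi_i$ runs over $\Ind\rho_i$. Comparing the poles on $|z|=1$, we see that the last identity also holds for $\Lambda^\circ$, and that $\sum e(\pi_1,\pi_2)=n\sum_\gamma e(\rho_1,\gamma\rho_2)$.

The sign in (d) changes $(-1)^{kj-1}$ in \eqref{eq:S} into $(-1)^{j-1}$. Also $1/(ek^2)=n^{-2}\cdot\delta\cdot(\delta/e)$. Together with \eqref{eq:bc}, this shows that
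\[
\chi S=n^{-2}\,\iota_*(\chi'S').
\]
Slow summands of $W$ do not affect $W^{\rm top}$. Up to such summands, \eqref{eq:Phi} and \eqref{eq:bc} show that $W\circ\iota$ is obtained from $W'$ by replacing $\hbar$ with $n^2\hbar$ and averaging the pair terms (c), (d) over $\Gamma$. The terms (a), (b) are already unchanged when any one $\rho$ is conjugated. Therefore, for $p\ge2$,
\[
W^{\rm top}(\iota A_1,\dots,\iota A_p)=\frac{n^{2(p-1)}}{|\Gamma|^p}\sum_{\gamma_i\in\Gamma}W'^{\,\rm top}(\gamma_1A_1,\dots,\gamma_pA_p).
\]
The measure $\chi'S'$ is $\Gamma$-invariant, and $W'^{\,\rm top}$ is invariant under the diagonal action. On a hypertree, the average over $\Gamma^N$ of a product of such functions is the product of their averages, as one sees by removing terminal edges one at a time. So each hypertree contributes to $\cS$ exactly $n^{-2N}n^{2(N-1)}=n^{-2}$ times its contribution to $\cS_{X_n}(w^n)$. \qed

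\section{Computation of DT invariants}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\xi$ have order $n$, and put $M=\mathrm{lcm}(n,k)$ for $k\ge1$. Apply Proposition~\ref{prop:roots} to $X_k$ at $z^k=\xi^ke^{k\hbar}$, where $\xi^k$ has order $M/k$. The polar part of $\frac1k\psi_k\log\cZ_D$ at $\xi$ is $\cS_{X_M}(w^M)/(M^2\hbar)$. Hence
\[
\Log\cZ_D=\sum_M\frac{\cS_{X_M}(w^M)}{M^2\hbar}\sum_{k:\ \mathrm{lcm}(n,k)=M}\mu(k)+O(1).
\]
If $n>1$, the inner sum vanishes: for a prime $p\mid n$, pair each $k$ prime to $p$ with $pk$. If $n=1$, the pole is at most simple. This proves i).

Put $F_r(z)=\sum_d\Om_D^{\ge0}(r,d)z^d$. By Lemmas~\ref{lem:trunc} and~\ref{lem:J} and Proposition~\ref{prop:roots}, applied over every $X_k$, the difference $F_r-X_r$ is regular on the unit circle. So $(1-z)F_r$ is regular there too, and by Corollary~\ref{cor:period} it is a polynomial. Its value at $z=1$ equals $\Om_D^{\ge0}(r,d)$ for all large $d$. This proves ii). \qed

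\subsection{Proof of Corollary~\ref{cor:range}}
We compute $\Om_{K-D}=\Om_D$. The determinant of an injective $(K-D)$-twisted Higgs field of rank $i$ is a nonzero section of $i(K-D)$. So, over every $X_n$ and modulo $w^{r+1}$, only nilpotent Higgs fields occur in Proposition~\ref{prop:jordan}. Section~\ref{sec:roots} and the proof above apply unchanged with $\Pi$ replaced by the empty set, and they give the stated formula.

After the substitution $T=q^{p/2}w$ and conjugation of $\la$, the summands of \cite[Theorem~1.1]{MO} differ from ours by the factor $z^{-p|\la|}\prod_s\beta_l(z^a)/\beta_l(z^{a+1})$. Like $f$, this is a function of the $z^{\la_i}$ regular on the unit torus. So it does not change the polar part of the logarithm.

Finally, if $\ell\ge2g-2-(g-1)/r$, then each $i(K-D)$ with $1\le i\le r$ has degree at most $g-1$. Multiplication by $i$ is surjective on Picard varieties, so $i(K-D)$ has no sections for general $D$. \qed

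\subsection{Comparison with semistable Higgs bundles}
For any $D$, let $\Om_D^{\rm ss}(r,d)$ be the invariants obtained as in \cite{MS} by applying $(q-1)\Log$, slope by slope, to the normalized volumes of the semistable stacks.

\begin{proposition}\label{prop:ss}
For every $D$,
\[
\Om_D^{\rm ss}(2,d)=\Om_D(2,d)-q^{h^0(D)-\ell}\,|\Pic^0(X)|\sum_{\substack{1\le j\le2g-2-\ell\\ j\equiv d\ (2)}}|S^{2g-2-\ell-j}X(\F_q)|.
\]
\end{proposition}

\begin{proof}
Take $d\gg0$, so that all semistable Higgs bundles of rank two and degree $d$ are positive. An unstable one is uniquely an extension of $(B,\theta_B)$ by $(A,\theta_A)$, where $A,B$ are line bundles and $j=\deg A-\deg B>0$. It is positive exactly when $\deg B\ge0$.

By \cite[\S2.2]{MS}, the groupoid of these extensions has volume $q^{\ell+\epsilon}$. Here $\epsilon=h^0(A^{-1}B(K-D))$ if $\theta_A=\theta_B$, and $\epsilon=0$ otherwise. If $\epsilon$ were always zero, the two invariants would agree. Their difference is therefore
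\[
\frac{q^{h^0(D)-\ell}}{q-1}\sum_{A,B}\big(q^{h^0(A^{-1}B(K-D))}-1\big),
\]
which is the stated sum.
\end{proof}

For $\ell<2g-2$, the sums for odd and even $d$ have different orders of growth under extension of the ground field. So $\Om_D^{\rm ss}(2,d)$ depends on $d$ over large fields, unlike $\Om_D(2,d)$.

\subsection{Two examples}
For $D=0$, the constant term of $\prod_i Y_\la(\pi_i)$ is $1$, so \eqref{eq:Z} is a product of two series. Let $\mathsf A_r$ count geometrically indecomposable bundles of rank $r$ and fixed degree. We have $\Om_0(r,d)=q\mathsf A_r$ by \cite{MS}, and the sum over partitions contributes $\mathsf A_r$. The integrals therefore contribute $(q-1)\mathsf A_r$. Let $C_r$ be the number of geometrically irreducible $\sigma$ of rank $r$ up to twist. In rank two we obtain
\[
\mathsf A_2=C_2+(g-1)C_1^2+C_1,
\]
in agreement with \cite{Yu}.

For $X=\mathbb P^1$ and $\ell=1$, partitions and local systems interact. The coefficient of $w^2/(1-z)$ in $\log\cZ_D$ at $z=1$ is the sum of the following terms.
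\[
\begin{array}{ll}
\text{two boxes:}&\dfrac{3q-5}{4q(q-1)^3}+\dfrac1{q^2(q-1)^2(q^2-1)}\\[3mm]
\text{one box and one character:}&q^{-1}+q^{-2}\\[1mm]
\text{two characters:}&-\frac54q-3-\frac94q^{-1}-q^{-2}\\[1mm]
\text{one pair with }m=2\text{:}&q^2+2q+4+2q^{-1}+q^{-2}
\end{array}
\]
The total is $\frac{q^3}{q-1}-\frac{q^3}{4(q^2-1)}$, and the $\psi_2$ term of $\Log$ cancels the second summand. Thus $\Om_D(2,d)=q^3$. This is as expected, since for odd $d$ the moduli space is $\mathbb A^5$.

\end{document}
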